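\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newcommand{\ffi}{\varphi}

\begin{document}

\title{Exponentially Accurate Wave Packet Dynamics\\ up to the Ehrenfest Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We approximate wave packet solutions of
$$
i\hbar\,\partial_t\Psi=-\tfrac{\hbar^2}{2}\Delta\Psi+V\Psi
$$
by finite sums of Hagedorn wave packets attached to one classical orbit. The potential need only be analytic near the orbit. If the linearized flow grows at rate at most $\lambda$ from every initial time, the error is at most
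$$
C\exp\{-\gamma\,e^{-2\lambda t}/\hbar\}.
$$
It is therefore exponentially small for $t\le T'|\log\hbar|$ whenever $T'<1/(2\lambda)$. The range previously known was $T'<1/(6\lambda)$. The new range also holds for almost every bounded orbit, with $\lambda$ its Lyapunov exponent. When the growth rate is attained, we prove a matching lower bound and find the asymptotic value of the constant in the exponent. If growth is controlled only from time $0$, we show by an example that $1/(6\lambda)$ cannot be improved.
\end{abstract}

\section{Introduction}

This paper concerns solutions of the $d$-dimensional Schr\"odinger equation
\begin{equation}\label{sch}
i\hbar\,\frac{\partial\Psi}{\partial t}=-\frac{\hbar^2}{2}\Delta\Psi+V\Psi
\end{equation}
that start as semiclassical wave packets. We determine for how long, and how accurately, they can be described by wave packets that follow a single classical orbit.

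We use Hagedorn's orthonormal basis $\ffi_j(A,B,\hbar,a,\eta,x)$, whose definition is recalled in Section 2. Here $j$ is a multi-index, $(a,\eta)$ is the center in phase space, and the matrices $A$, $B$ determine the widths. The initial state is
\begin{equation}\label{init}
\Psi(x,0)=\sum_{|j|\le J}c_j\,\ffi_j(A(0),B(0),\hbar,a(0),\eta(0),x),\qquad \sum_{|j|\le J}|c_j|^2=1,
\end{equation}
and the classical quantities satisfy $S(0)=0$ and
$$
\dot a=\eta,\quad \dot\eta=-\nabla V(a),\quad \dot A=iB,\quad \dot B=iV^{(2)}(a)A,\quad \dot S=\tfrac12\eta^2-V(a).
$$
We treat $t\ge0$. Negative times follow by time reversal.

For potentials analytic in a strip and satisfying growth conditions, Hagedorn and Joye \cite{HJ1} constructed approximations with error $Ce^{-\gamma/\hbar}$ on bounded time intervals. Under the hypothesis
\begin{equation}\label{onetime}
\|A(t)\|\le Ne^{\lambda t},
\end{equation}
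they obtained the error $C\exp\{-\gamma/\hbar^\sigma\}$ for $t\le T'|\log\hbar|$, with $T'$ small. In \cite{HJ2} they reached every $T'<1/(6\lambda)$. They also pointed to the Ehrenfest value $1/(2\lambda)$ as the natural limit for localized approximations.

Our approximation has the same size as theirs, but we keep the widths fixed. Choose a small $g>0$, put $n=\lfloor g/\hbar\rfloor$, and let
\begin{equation}\label{app}
\psi(x,t)=e^{iS(t)/\hbar}\sum_{|j|\le n}c_j(t,\hbar)\,\ffi_j(A(0),B(0),\hbar,a(t),\eta(t),x).
\end{equation}
The coefficients have the initial values given by \eqref{init}. With $\phi_j=\ffi_j(A(0),B(0),\hbar,0,0,\cdot)$, they solve
\begin{equation}\label{ode}
i\hbar\,\dot c_j=\sum_{|k|\le n}\langle\phi_j,H_n(t)\phi_k\rangle\,c_k,\qquad
H_n(t)=-\frac{\hbar^2}{2}\Delta+\sum_{2\le|m|\le n}\frac{D^mV(a(t))}{m!}\,x^m .
\end{equation}
The parameter $g$ does not depend on the time interval. We measure phase space vectors $z=(q,p)$ in the norm $|z|=|B(0)^tq+iA(0)^tp|$, which is Euclidean when $A(0)=B(0)=I$. The packets in \eqref{app} fill the ball of radius $R=\sqrt{2g}$ about $(a(t),\eta(t))$. A ball can hold a packet that has bent along an unstable manifold. The thin ellipsoid defined by $A(t)$ and $B(t)$ cannot.

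Our only hypothesis on the real potential $V$ is the following.

\medskip\noindent
{\bf (A)}\quad There are $\delta,M>0$ such that, for each $t$ considered, the function
$$
W_t(x)=V(a(t)+x)-V(a(t))-\nabla V(a(t))\cdot x
$$
extends analytically to $\{x\in\C^d:\max_i|x_i|<\delta\}$, with $|W_t|\le M$ there.

\medskip\noindent
We take $\Psi(t)=e^{-itH/\hbar}\Psi(0)$. Here $H$ is any self-adjoint operator that acts as $-\frac{\hbar^2}{2}\Delta+V$ on smooth functions with compact support within distance $\delta$ of the orbit.

The error is governed by one classical quantity. A \emph{broken orbit} is a curve in phase space that solves Newton's equations except at integer times $k$, where it jumps by vectors $\zeta_k$. Call positive weights $\mu_0,\dots,\mu_{\lfloor t\rfloor}$ \emph{admissible} if every broken orbit that starts from $(a(0),\eta(0))$ and has $\sum_k\mu_k|\zeta_k|\le1$ stays within $R/2$ of $(a(s),\eta(s))$ for $0\le s\le t$. Put
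$$
\Lambda(t)=\inf\Big\{\sum\nolimits_k\mu_k:\ (\mu_k)\text{ is admissible}\Big\}.
$$
This is finite by Gronwall's inequality, nondecreasing, and at least $2/R$.

\begin{thm}\label{main}
Assume {\rm(A)} on $[0,T]$. For every sufficiently small $g>0$ there are $C,\gamma,\hbar_0>0$ such that
$$
\|\psi(t)-\Psi(t)\|\le C(1+t)\exp\Big\{-\frac{\gamma}{\hbar\,\Lambda(t)^2}\Big\}
\qquad(0\le t\le T,\ \hbar\le\hbar_0).
$$
The allowed range of $g$ depends only on $d,J,A(0),B(0),\delta,M$. The constants depend only on these data and $g$. In particular they do not depend on $T$.
\end{thm}

\noindent{\bf Remarks}\quad 1. For fixed $T$, (A) says only that $V$ is real analytic near $a([0,T])$. So the bound $Ce^{-\gamma/\hbar}$ of \cite[Theorem 1.1]{HJ1} holds for \eqref{app} with no global analyticity, growth condition or lower bound on $V$.\\[4pt]
2. On $[0,\infty)$, (A) holds for bounded orbits of real analytic potentials, and for all orbits of potentials that are bounded and analytic in a strip. It excludes escaping orbits along which the Hessian is unbounded, some of which are allowed in \cite{HJ1}.\\[4pt]
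3. In a region with action--angle coordinates, the weights $\mu_k=C(1+t-k)$ are admissible. The error is then exponentially small for $t\le\hbar^{-\beta}$ with $\beta<1/4$. We do not expect this power to be optimal.

\medskip
Let $F(t,s)$ be the derivative of the classical flow from time $s$ to time $t$ along the orbit. Let $\theta$ be a $C^1$ function with $\theta(0)=1$ and $\dot\theta\ge\lambda_0\theta$ for some $\lambda_0>0$. The main case is $\theta(t)=e^{\lambda t}$. We consider the condition
\begin{equation}\label{twotime}
\|F(t,s)\|\le N\,\theta(t)/\theta(s)\qquad(0\le s\le t).
\end{equation}

\begin{thm}\label{ehr}
Let $g$ and $\hbar$ be sufficiently small.

{\rm(a)} If {\rm(A)} and \eqref{twotime} hold on $[0,\infty)$, then for all $t\ge0$,
$$
\|\psi(t)-\Psi(t)\|\le C\exp\{-\gamma/(\hbar\,\theta(t)^2)\}.
$$
For $\theta(t)=e^{\lambda t}$, $T'<1/(2\lambda)$ and $t\le T'|\log\hbar|$, this is at most $C\exp\{-\gamma/\hbar^{1-2\lambda T'}\}$.

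{\rm(b)} Take a compactly supported probability measure that is invariant under the classical flow, with $V$ real analytic near the projection of its support. Almost every $(a(0),\eta(0))$ has the following property. If $\lambda\ge0$ is its largest Lyapunov exponent and $0<\sigma<1-2\lambda T'$, then $\|\psi(t)-\Psi(t)\|\le C\exp\{-\hbar^{-\sigma}\}$ for $t\le T'|\log\hbar|$.
\end{thm}

Both the time range and the exponent in (a) are optimal. In fact the constant in the exponent can be identified.

\begin{thm}\label{sharp}
Assume {\rm(A)} and \eqref{twotime} on $[0,\infty)$, and suppose that $\|F(t,0)\|\ge\theta(t)/N$. Let $\eps>0$. For every sufficiently small $g>0$ there are $C,t_1,\hbar_0>0$ such that, for $t\ge t_1$ and $\hbar\le\hbar_0$,
$$
C^{-1}e^{-(1+\eps)X}\le\sup_{s\le t}\|\psi(s)-\Psi(s)\|\le Ce^{-(1-\eps)X},
\qquad X=\frac{g}{\hbar\,\max_{s\le t}\|F(s,0)\|^2}.
$$
The lower bound holds for every choice of the coefficients in \eqref{app}.

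For every sufficiently small $b>0$, the same two bounds hold for
$$
\sup_{s\le t}\|\one_{|x-a(s)|>b}\,\Psi(s)\|,\qquad\text{with}\quad X=\frac{b^2}{2\hbar\,\max_{s\le t}\|A(s)\|^2}.
$$
\end{thm}

\noindent{\bf Remark}\quad The hypotheses hold with $\theta(t)=e^{\lambda t}$ at an unstable equilibrium or periodic orbit whose largest exponent $\lambda>0$ has no Jordan block. The last statement applies to approximations of any form: one that is concentrated within distance $b$ of $a(t)$ cannot beat this rate, and cannot remain accurate past the Ehrenfest time.

\medskip
It is natural to ask whether \eqref{onetime} alone gives the range $T'<1/(2\lambda)$. Under (A) and \eqref{onetime}, our $\psi$ is exponentially accurate for $T'<1/(6\lambda)$; see the end of Section 2. The next theorem shows that this constant, which is the one in \cite{HJ2}, is the best possible.

\begin{thm}\label{counter}
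For every $\eps>0$ there are $\lambda,b>0$, a potential on $\R^2$ that is bounded and analytic in a strip, and an orbit satisfying \eqref{onetime}, such that for $J=0$ the quantity
$$
\sup_{t\le\frac{1+\eps}{6\lambda}|\log\hbar|}\Big(\|\one_{|x-a(t)|>b}\,\Psi(t)\|+\|\one_{|-i\hbar\nabla-\eta(t)|>b}\,\Psi(t)\|\Big)
$$
is not $O(\hbar^\infty)$.
\end{thm}

The limit $1/(6\lambda)$ also appears in the squeezed state expansions of Combescure and Robert \cite{CR}; analytic and Gevrey versions are in \cite{Rob}. The physical meaning of the two thresholds is discussed in \cite{SB}. Long time Egorov theorems \cite{BGP,BR} concern observables. They give localization until the Ehrenfest time, in terms of a uniform expansion rate, up to powers of $\hbar$. De Bi\`evre and Robert \cite{DR} describe the splitting of a coherent state at an unstable point in one dimension, and Schubert, Vallejos and Toscano \cite{SVT} propose a modified WKB method for this time scale.

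The closest recent result is that of Taboada \cite{Tab}. He describes propagated coherent states up to the Ehrenfest time for smooth Hamiltonians, near a normally hyperbolic trapped set. His expansions in powers of $\hbar$ display the geometry of the state, which the system \eqref{ode} does not. Our results need analyticity, but Theorems \ref{main} and \ref{ehr} need no hyperbolic structure, and the errors are exponentially small.

Several of our tools are borrowed. Truncating the equation in a basis of wave packets is the method of \cite{HJ1}; see \cite{LL} for its numerical use. Exponential weights in phase space are standard \cite{Mar}, and exponential decay of propagators between coherent states is studied in \cite{CNR}. We add up the effects of successive time steps as in martingale concentration inequalities. Cotler and Hern\'andez \cite{CH} use Lipschitz constants of the flow to control quantum transport distances. The mechanism behind Theorem \ref{counter} is a version of Perron's effect \cite{Per}.

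Section 2 deduces Theorem \ref{main} from two lemmas, which are proved in Sections 3 and 4. Sections 5, 6 and 7 contain the proofs of the other three theorems.

\section{Proof of Theorem 1.1}

We start with the wave packets \cite{Hag}. Suppose $A^tB=B^tA$ and $A^*B+B^*A=2I$. Write $\hat z=(x,-i\hbar\nabla)$, $\beta(q,p)=B^tq+iA^tp$ and $\cA=(2\hbar)^{-1/2}\beta(\hat z)$. Then
$$
\phi_0=(\pi\hbar)^{-d/4}(\det A)^{-1/2}e^{-x\cdot BA^{-1}x/(2\hbar)},\qquad \phi_j=(j!)^{-1/2}(\cA^*)^j\phi_0,
$$
and $\ffi_j(A,B,\hbar,a,\eta,x)=e^{i\eta\cdot(x-a)/\hbar}\phi_j(x-a)$. From now on $\beta$, $\cA$ and $\phi_j$ refer to $A(0),B(0)$. The coordinates $(\operatorname{Re}\beta,\operatorname{Im}\beta)$ are symplectic and $|z|=|\beta(z)|$, so the usual harmonic oscillator formulas apply. Norms and transposes of matrices on phase space refer to this norm. A symplectic matrix $G$ satisfies $\|G^{-1}\|=\|G\|\ge1$.

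In Sections 2 to 4, $C$ and $c$ denote positive constants that depend only on $d,J,A(0),B(0),\delta,M$. Primed constants may also depend on other fixed parameters, such as $g$. No constant depends on $\hbar$ or on the time interval, and $\hbar$ is small.

Substituting $\Psi(x,t)=e^{iS(t)/\hbar}e^{i\eta(t)\cdot(x-a(t))/\hbar}u(x-a(t),t)$ turns \eqref{sch} into
$$
i\hbar\,\partial_tu=H(t)u,\qquad H(t)=-\tfrac{\hbar^2}2\Delta+W_t .
$$
We work in this moving frame until Section 7. Let $U(t,s)$ be the unitary propagator. Let $\Phi_{t,s}$ be the flow of $\frac12p^2+W_t(q)$, so that the reference orbit is $z=0$. Fix $\delta_1=\delta/(8d)$, and choose $\rho_*\le1$ so that $|z|\le\rho_*$ implies $|q|\le\delta_1/4$. We require $R\le\rho_*$.

Let $\cN=\sum_i\cA_i^*\cA_i$, let $P_k$ be the projection onto $\{\cN\le k\}$, and put $P=P_n$. Let $U_n(t,s)$ be the propagator of $PH_n(t)P$ on the range of $P$, extended by zero. With $u_0=\sum c_j\phi_j$, we have
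$$
\|\psi(t)-\Psi(t)\|=\|(U_n-U)(t,0)u_0\| .
$$

We need three standard facts. First, expanding in raising and lowering operators shows that, for real linear forms $\ell_i$,
\begin{equation}\label{word}
\|e^{\cN}\ell_1(\hat z)\cdots\ell_r(\hat z)e^{-\cN}P_k\|\le\big(e\sqrt{2\hbar(k+r)}\big)^r\,|\ell_1|\cdots|\ell_r| .
\end{equation}
The same bound holds without the factors $e^{\pm\cN}$. With Cauchy's estimates it gives $\|H_n(t)P\|\le C$ when $g$ is small.

Next, let $\cT_z$ be the Weyl translations, and let $\hat G$ be a metaplectic operator with $\hat G^*\hat z\hat G=G\hat z$. Put $\ffi^z=\cT_z\phi_0$ and $(\cB u)(z)=\langle\ffi^z,u\rangle$. Then $\cB$ is an isometry into $L^2(d\nu)$, where $d\nu=(2\pi\hbar)^{-d}dz$, and $|\langle\ffi^z,\ffi^w\rangle|=e^{-|z-w|^2/(4\hbar)}$. Moreover
$$
\||z|^k\cB u\|^2=(2\hbar)^k\sum_{i_1,\dots,i_k}\|\cA_{i_1}^*\cdots\cA_{i_k}^*u\|^2 .
$$
So \eqref{word} gives, for $k\ge1$ and unit vectors $\xi\in\operatorname{Ran}P_k$,
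\begin{equation}\label{tail}
\|\one_{|z-w|>y}\,\cB\,\cT_w\hat G\xi\|\le\big(C_0\|G\|\sqrt{\hbar k}/y\big)^k .
\end{equation}

Finally, $\cB^*\one_{|z|\le y}\cB$ is diagonal in the basis $\phi_j$ \cite{Dau}. Its eigenvalue on $\phi_j$ is the probability that a Gamma variable of shape $|j|+d$ is at most $y^2/(2\hbar)$. Since $n=\lfloor R^2/(2\hbar)\rfloor$, Chernoff's bound gives, for fixed $R'<R<R''$,
\begin{equation}\label{ball}
\|(1-P)\cB^*\one_{|z|\le R'}\|+\|P\cB^*\one_{|z|\ge R''}\|\le C'e^{-c'/\hbar}.
\end{equation}

The following is Duhamel's inequality, as in \cite[Lemma 2.1]{HJ1}. It is proved by differentiating $U(t,s)v(s)$ in $s$.

\begin{lem}\label{duh}
If $v(s)$ is a $C^1$ family in $C_0^\infty(|x|<\delta_1)$, then
$$
\|U(t,s_0)v(s_0)-v(t)\|\le\hbar^{-1}\int_{s_0}^t\|(i\hbar\partial_s-H(s))v(s)\|\,ds .
$$
The same holds for $U_n$ and $PH_nP$ when $v(s)\in\operatorname{Ran}P$.
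\end{lem}

The first of our two main lemmas follows one packet. We mostly use it on time intervals of bounded length.

\begin{lem}\label{short}
Let $w(s)$, $s_0\le s\le s_1$, be an orbit of $\Phi$ with $|w(s)|\le\rho_*$. Let $G(s)$ be a symplectic solution of the equation linearized along $w$. Let $\xi_0\in\operatorname{Ran}P_J$ be a unit vector, and put
$$
u=\cT_{w(s_0)}\hat G(s_0)\xi_0,\qquad \Gamma=(1+s_1-s_0)\max_s\|G(s)\|^3 .
$$
{\rm(a)} For $0\le y\le c/\Gamma$,
$$
\|\one_{|z-w(s_1)|>y}\,\cB U(s_1,s_0)u\|\le C\exp\{-cy^2/(\hbar\|G(s_1)\|^2)\}.
$$
{\rm(b)} If $|w(s)|\le R'<R$ throughout, then
$$
\|(U-U_n)(s_1,s_0)u\|\le C'\,\Gamma\hbar^{-1}\exp\{-c'/(\hbar\Gamma^2)\},
$$
where $C',c'$ may depend on $R$ and $R'$.
\end{lem}

The second combines many time steps.

\begin{lem}\label{conc}
Let $s_0$ be an integer, let $w(s)$, $s_0\le s\le t$, be an orbit, and let $\rho>0$ satisfy $|w(s)|+\rho\le\rho_*$. For integers $k\in[s_0,t]$ put $k^+=\min(k+1,t)$. Suppose that for each such $k$ there are positive weights $\mu_{s_0},\dots,\mu_k$, of sum at most $\Lambda_k$, with this property: every broken orbit that starts from $w(s_0)$, jumps only at times $s_0,\dots,k$, and has $\sum\mu_j|\zeta_j|\le1$, stays within $\rho$ of $w(s)$ until time $k^+$.

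Let $u$ be a unit vector with
\begin{equation}\label{subg}
\|\one_{|z-w(s_0)|>y}\,\cB u\|\le C_1e^{-c_1y^2/\hbar}\qquad(0\le y\le y_0),
\end{equation}
and put
$$
E=\sum_{s_0\le k\le t}\exp\{-\gamma_0/(\hbar\Lambda_k^2)\}+(1+t-s_0)e^{-c'/\hbar}.
$$
{\rm(a)} $\|\one_{|z-w(t)|>2\rho}\,\cB U(t,s_0)u\|\le C'E$.

\smallskip\noindent
{\rm(b)} If $|w(s)|+\rho\le R'<R$ throughout, then $\|(U-U_n)(t,s_0)u\|\le C'E$.

\smallskip\noindent
Here $\gamma_0>0$ depends only on $C_1,c_1,d,J,A(0),B(0),\delta,M$. The constants $C',c'$ may also depend on $\rho,y_0,R,R'$.
\end{lem}

\noindent{\bf Proof of Theorem \ref{main}.}\quad
Lemma \ref{short}(a) with $s_0=s_1=0$ shows that $u_0$ satisfies \eqref{subg}. Apply Lemma \ref{conc}(b) with $s_0=0$, $w=0$, $\rho=R'=R/2$ and $\Lambda_k=2\Lambda(k^+)$. We get
\begin{equation}\label{sum}
\|\psi(t)-\Psi(t)\|\le C'\sum_{0\le k\le t}\exp\Big\{-\frac{\gamma_0}{4\hbar\Lambda(k^+)^2}\Big\}+C'(1+t)e^{-c'/\hbar}.
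\end{equation}
The theorem follows because $2/R\le\Lambda(k^+)\le\Lambda(t)$. \qed

\medskip
\noindent{\bf Remark}\quad Under (A) and \eqref{onetime} we have $\|F(t,0)\|\le C'e^{\lambda t}$, since $\ddot A=-V^{(2)}(a)A$ and the Hessian is bounded. Lemma \ref{short}(b) with $w=0$ and $G(s)=F(s,0)$ then bounds the error by $C'\exp\{-\hbar^{-\sigma}\}$ for $t\le T'|\log\hbar|$ and $0<\sigma<1-6\lambda T'$.

\section{Proof of Lemma 2.2}

We construct an approximate solution like that of \cite{HJ1}, and estimate it with the weight $e^{\cN}$. Fix $\chi\in C_0^\infty(|x|<\delta_1)$ with $0\le\chi\le1$ and $\chi=1$ for $|x|\le\delta_1/2$. Write $w(s)=(q(s),p(s))$ and $\tau=s_1-s_0$. Let $k\ge\max(J,3)$ be an integer such that
\begin{equation}\label{kcond}
\Gamma\sqrt{\hbar k}\le c_2,
\end{equation}
where $c_2$ is a small constant chosen below.

For a suitable real phase with $\vartheta(s_0)=0$, the unitary operator $\cU(s)=e^{i\vartheta(s)}\cT_{w(s)}\hat G(s)$ solves the Schr\"odinger equation in which $W_s$ is replaced by its quadratic Taylor polynomial at $q(s)$; see \cite{Hag,CR}. The components of $\cU^*(\hat z-w)\cU$ are linear forms in $\hat z$ of norm at most $C\|G(s)\|$.

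By Cauchy's estimates, the part of degree $r$ of the Taylor series of $W_s$ at $q(s)$ has at most $d^r$ terms, with coefficients bounded by $M(2/\delta)^r$. Let $Z(s)$ be the sum of the parts of degrees $3,\dots,k$, conjugated by $\cU(s)$. On the support of $\chi$, the remainder $\mathcal R_s$ after degree $k$ satisfies
$$
|\mathcal R_s(x)|\le2M(2d|x-q(s)|/\delta)^{k+1}.
$$
Define $\xi$ and $v$ by
$$
i\hbar\,\dot\xi=P_kZ(s)P_k\,\xi,\qquad\xi(s_0)=\xi_0,\qquad v(s)=\cU(s)\xi(s).
$$
Then $\|v(s)\|=1$ and $v(s_0)=u$.

Put $\varepsilon=C_2\sqrt{\hbar k}\,\max_s\|G(s)\|$, with $C_2$ a large constant. Choose $c_2$ so that \eqref{kcond} implies
\begin{equation}\label{epscond}
\varepsilon\le1/3,\qquad\tau\varepsilon\le1,\qquad2M\varepsilon^3\tau/\hbar\le k/2 .
\end{equation}
By \eqref{word},
$$
\|e^{\cN}Z(s)e^{-\cN}P_k\|\le M\sum_{r\ge3}\varepsilon^r\le2M\varepsilon^3 .
$$
Gronwall's inequality and \eqref{epscond} then give $\|e^{\cN}\xi(s)\|\le e^{J+k/2}$. We have
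$$
(i\hbar\partial_s-H(s))\chi v=-\chi\,\cU(1-P_k)Z\xi-\chi\mathcal R_sv+\tfrac{\hbar^2}2\big(2\nabla\chi\cdot\nabla v+(\Delta\chi)v\big).
$$
The first term has norm at most $e^{-k}\|e^{\cN}Z\xi\|\le2M\varepsilon^3e^{J-k/2}$. By \eqref{word}, the second has norm at most $2M\varepsilon^{k+1}$. Where $\chi\ne1$ we have $|x-q(s)|\ge\delta_1/4$. Inserting the factor $(4|x-q(s)|/\delta_1)^k$ and using \eqref{word}, we bound the third term by $C\hbar\varepsilon^k$, and $\|(1-\chi)v\|$ by $\varepsilon^k$. Integrating and using \eqref{epscond}, we obtain
\begin{equation}\label{res}
\sup_s\|(1-\chi)v(s)\|+\hbar^{-1}\int_{s_0}^{s_1}\|(i\hbar\partial_s-H(s))\chi v\|\,ds\le Ce^{-k/3}.
\end{equation}
By Lemma \ref{duh},
\begin{equation}\label{close}
\|U(s_1,s_0)u-v(s_1)\|\le Ce^{-k/3}.
\end{equation}

To prove (a), take $k=\lfloor y^2/(e^2C_0^2\hbar\|G(s_1)\|^2)\rfloor$. If $k<\max(J,3)$, the claim is trivial for large $C$. Otherwise \eqref{kcond} holds because $y\le c/\Gamma$, and (a) follows from \eqref{tail} and \eqref{close}.

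To prove (b), take $k=\lfloor c''/(\hbar\Gamma^2)\rfloor$. Choose $c''$ so small that \eqref{kcond} holds and $eC_0\|G(s)\|\sqrt{\hbar k}\le(R-R')/2$. Again we may assume $k\ge\max(J,3)$. By \eqref{tail}, \eqref{ball} and \eqref{res},
$$
\|(1-P)\chi v(s)\|\le C'(e^{-k/3}+e^{-c'/\hbar}).
$$
Now
$$
(i\hbar\partial_s-PH_nP)P\chi v=P(i\hbar\partial_s-H)\chi v+P(H-H_n)\chi v+PH_n(1-P)\chi v .
$$
On the support of $\chi$, the difference $H-H_n$ is multiplication by a function bounded by $M8^{-n}$. Also $\|PH_n\|\le C$. Lemma \ref{duh} for $U_n$, together with \eqref{res} and \eqref{close}, gives (b). \qed

\section{Proof of Lemma 2.3}

The idea is that one quantum time step acts on $\cB u$ like the classical map followed by noise of size $\sqrt\hbar$. We control the noise with exponential weights built from broken orbits.

\medskip\noindent{\bf One step.}\quad
Write $\Phi_k=\Phi_{k^+,k}$ and
$$
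\Omega_k=\{z':\ |\Phi_{s,k}z'-w(s)|\le\rho\ \text{ for }k\le s\le k^+\}.
$$
The contraction $K_k=\cB U(k^+,k)\cB^*$ has kernel $\langle\ffi^z,U(k^+,k)\ffi^{z'}\rangle$. For $z'\in\Omega_k$, apply Lemma \ref{short} to the orbit of $z'$ with $G(k)=I$. Then $\Gamma\le C$, so there is a constant $y_1>0$, independent of $\rho$, such that
\begin{equation}\label{steptail}
\|\one_{|z-\Phi_kz'|>y}\,\cB U(k^+,k)\ffi^{z'}\|\le Ce^{-cy^2/\hbar}\qquad(y\le y_1).
\end{equation}
Write the kernel as $\langle\cB\ffi^z,\cB U(k^+,k)\ffi^{z'}\rangle$. Split this integral into the ball of radius $|z-\Phi_kz'|/2$ about $\Phi_kz'$ and its complement. The first factor is small on the ball, and the second is small on the complement. Hence
\begin{equation}\label{kernel}
|K_k(z,z')|\le Ce^{-c|z-\Phi_kz'|^2/\hbar}\qquad(z'\in\Omega_k,\ |z-\Phi_kz'|\le y_1).
\end{equation}
Let $\widetilde K_k$ have the kernel of $K_k$ restricted to $z'\in\Omega_k$ and $|z-\Phi_kz'|\le\min(y_1,\rho)$. Since $\nu(\Omega_k)\le C\hbar^{-d}$, the estimate \eqref{steptail} bounds the Hilbert--Schmidt norm of $\widetilde K_k-K_k\one_{\Omega_k}$. Thus
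\begin{equation}\label{hs}
\|\widetilde K_k-K_k\one_{\Omega_k}\|\le C'e^{-c'/\hbar},\qquad\|\widetilde K_k\|\le1+C'e^{-c'/\hbar}.
\end{equation}
In case (b), Lemma \ref{short}(b) shows in the same way that \eqref{hs} also holds with $K_k$ replaced by $\cB U_n(k^+,k)\cB^*$.

Let $h$ be a real function with Lipschitz constant $L$. Since $\Phi_k$ preserves volume, Schur's test and \eqref{kernel} give
$$
\|e^h\widetilde K_ke^{-h\circ\Phi_k}-\widetilde K_k\|\le C\int e^{-c|z|^2/\hbar}(e^{L|z|}-1)\,d\nu(z)\le C\sqrt\hbar\,L\,e^{C\hbar L^2}.
$$
Therefore
\begin{equation}\label{weight}
\|e^h\widetilde K_kf\|\le(1+C'e^{-c'/\hbar})\,e^{C(\sqrt\hbar L+\hbar L^2)}\,\|\one_{\Omega_k}e^{h\circ\Phi_k}f\| .
\end{equation}
The point is that the factor on the right is close to $1$ when $\sqrt\hbar L$ is small.

\medskip\noindent{\bf Iteration.}\quad
We may assume $(1+t-s_0)e^{-c'/\hbar}\le1$, since otherwise $E\ge1$. The product of the factors $1+C'e^{-c'/\hbar}$ over all steps is then bounded. Define
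$$
f_{s_0}=\one_{|z-w(s_0)|\le y_0}\cB u,\qquad f_{k+1}=\widetilde K_kf_k,\qquad f_*=f_{\lfloor t\rfloor+1}.
$$
By \eqref{subg}, \eqref{hs} and induction,
\begin{equation}\label{tele}
\|\cB U(t,s_0)u-f_*\|\le\sum_k\|\one_{\Omega_k^c}f_k\|+C'(1+t-s_0)e^{-c'/\hbar}.
\end{equation}
In case (b) the same holds for $U_n$. The function $f_*$ vanishes where $|z-w(t)|>2\rho$. So both claims follow once we show that
\begin{equation}\label{lost}
\|\one_{\Omega_k^c}f_k\|\le C'\exp\{-\gamma_0/(\hbar\Lambda_k^2)\}.
\end{equation}

Fix $k$ and its weights. Define $d_{s_0}(z)=\mu_{s_0}|z-w(s_0)|$ and, for $j<k$,
$$
d_{j+1}(z)=\inf_{z'\in\Omega_j}\big(d_j(z')+\mu_{j+1}|z-\Phi_jz'|\big).
$$
Then $d_j$ has Lipschitz constant $\mu_j$, and $d_{j+1}\circ\Phi_j\le d_j$ on $\Omega_j$. If $d_k(z)<1$, then $z$ is reached at time $k$ by a broken orbit with $\sum\mu_j|\zeta_j|<1$, so $z\in\Omega_k$. Thus $d_k\ge1$ outside $\Omega_k$.

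Let $L>0$. Integrating \eqref{subg} in $y$ gives
$$
\|e^{Ld_{s_0}}f_{s_0}\|\le\exp\{C_3(\sqrt\hbar L\mu_{s_0}+\hbar L^2\mu_{s_0}^2)\},
$$
where $C_3$ depends on $C_1$ and $c_1$. Enlarge $C_3$ to exceed the constant $C$ in \eqref{weight}, and apply \eqref{weight} with $h=Ld_{j+1}$ at each step. This gives
$$
\|e^{Ld_k}f_k\|\le C'\exp\Big\{C_3\sum_j(\sqrt\hbar L\mu_j+\hbar L^2\mu_j^2)\Big\}\le C'\exp\{C_3+2C_3\hbar L^2\Lambda_k^2\}.
$$
Since $\|\one_{\Omega_k^c}f_k\|\le e^{-L}\|e^{Ld_k}f_k\|$, the choice $L=1/(4C_3\hbar\Lambda_k^2)$ proves \eqref{lost} with $\gamma_0=1/(8C_3)$. \qed

\section{Proof of Theorem 1.2}

We need an estimate on broken orbits. For a curve $z$ and jumps $\zeta=(\zeta_k)$ on $[s_0,t]$, put
$$
\|z\|_t=\sup_s\frac{\theta(t)}{\theta(s)}|z(s)|,\qquad[\zeta]_t=\sum_k\frac{\theta(t)}{\theta(k)}|\zeta_k| .
$$

\begin{lem}\label{class}
Suppose \eqref{twotime} holds up to time $t$, and let $\kappa=c\min(1,\lambda_0)/N$ with $c$ small. Let $z,\tilde z$ be broken orbits that start from $0$ at time $s_0$, with jumps satisfying $[\zeta]_t,[\tilde\zeta]_t\le\kappa/(2N)$. Then they remain in $|z|\le\kappa\le\rho_*$, and
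$$
\|z-\tilde z\|_t\le2N[\zeta-\tilde\zeta]_t,\qquad
\Big\|z(s)-\sum_{k\le s}F(s,k)\zeta_k\Big\|_t\le CN^3\lambda_0^{-1}[\zeta]_t^2 .
$$
\end{lem}

\begin{proof}
We have
$$
z(s)=\sum_{k\le s}F(s,k)\zeta_k+\int_{s_0}^sF(s,s')\,Q_{s'}(z(s'))\,ds',
$$
where $Q_s(0)=0$ and $|Q_s(z)-Q_s(\tilde z)|\le C\max(|z|,|\tilde z|)|z-\tilde z|$ on the ball of radius $\rho_*$. The sum has norm at most $N[\zeta]_t$. Since $\int_{s_0}^t\theta\le\theta(t)/\lambda_0$, the integral terms for $z$ and $\tilde z$ differ in norm by at most
$$
CN\lambda_0^{-1}\max(\|z\|_t,\|\tilde z\|_t)\,\|z-\tilde z\|_t .
$$
The equation is therefore a contraction, with constant $1/2$, on the ball $\|z\|_t\le\kappa$. All the claims follow.
\end{proof}

Take $\tilde z=0$ and $\rho=\min(R/2,\kappa)$. The lemma shows that the weights $\mu_k=2N\theta(t)/(\rho\,\theta(k))$ are admissible. Hence
\begin{equation}\label{Lam}
\Lambda(t)\le C'N^2\theta(t),
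\end{equation}
where $C'$ depends on $g$ and $\lambda_0$ but not on $N$.

For part (a), put $X=\gamma/(\hbar\theta(t)^2)$ with $\gamma$ small. We may assume $X\ge1$, so that $t\le C'|\log\hbar|$. The last term of \eqref{sum} is then at most $C'e^{-X}$. By \eqref{Lam}, the sum in \eqref{sum} is at most
\begin{equation}\label{geom}
\sum_k\exp\{-X\theta(t)^2/\theta(k^+)^2\}\le\sum_k\exp\{-X(1+2\lambda_0(t-k^+))\}\le C'e^{-X}.
\end{equation}
This proves (a).

For part (b), (A) holds by compactness. Let $\Phi^t$ be the flow in the original coordinates, and let $\lambda(z)=\lim t^{-1}\log\|D\Phi^t(z)\|$. This limit exists almost everywhere and is invariant. For $\eps>0$, the function
$$
N_\eps(z)=\sup_{t\ge0}e^{-(\lambda(z)+\eps)t}\|D\Phi^t(z)\|
$$
is finite almost everywhere, and $\log N_\eps\circ\Phi^s-\log N_\eps$ is bounded uniformly for $0\le s\le1$. By Birkhoff's theorem, $k^{-1}\log N_\eps(\Phi^kz)$ converges almost everywhere. By invariance it tends to $0$ in measure, so the limit is $0$. Thus, for almost every orbit and every rational $\eps>0$,
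$$
\|F(s,s')\|\le C_\eps e^{\eps s'}e^{(\lambda+\eps)(s-s')}\qquad(0\le s'\le s).
$$
On $[0,t]$ this is \eqref{twotime} with $N=C_\eps e^{\eps t}$ and $\theta(s)=e^{(\lambda+\eps)s}$. So \eqref{Lam} gives $\Lambda(t)\le C'_\eps e^{(\lambda+3\eps)t}$. Choose $\eps$ with $\sigma<1-2(\lambda+3\eps)T'$ and apply Theorem \ref{main}. \qed

\section{Proof of Theorem 1.3}

We decompose the initial state into packets that are narrow in the expanding directions. These follow their own classical orbits with errors much smaller than $e^{-X}$, so the leading error can be read off at time $0$.

It suffices to prove the theorem with $\eps$ replaced by a fixed multiple of $\eps$, for small $\eps$. Unprimed constants may now depend on $N$ and $\lambda_0$. Put
$$
\omega=\max_{s\le t}\|F(s,0)\|,\qquad r=R/\omega,\qquad\text{so that}\quad X=r^2/(2\hbar).
$$
By hypothesis, $\theta(t)/N\le\omega\le N\theta(t)$. Given $\eps$, we choose a large integer $s_0$ and a small $g$, and afterwards a large $t_1$. Primed constants may depend on $\eps$, $s_0$ and $g$. Until the last step we assume $X\ge1$. Then $t\le C'|\log\hbar|$, and each term $(1+t)e^{-c'/\hbar}$ is at most $C'e^{-4X}$ once $t_1$ is large.

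Let $G=F(s_0,0)^{-1}$, $\ffi^{w,G}=\cT_w\hat G\phi_0$ and $f(w)=\langle\ffi^{w,G},u_0\rangle$. Then $u_0=\int f(w)\ffi^{w,G}d\nu(w)$, and $f\mapsto\int f\ffi^{w,G}d\nu$ is a contraction on $L^2$. A Gaussian integral gives
\begin{equation}\label{f}
|f(w)|=|\Pi(w/\sqrt\hbar)|\,e^{-|w|_*^2/(2\hbar)},
\end{equation}
where $\Pi$ is a nonzero polynomial of degree at most $J$, independent of $\hbar$, and
$$
|w|_*^2=w\cdot(1+GG^t)^{-1}w=\min\{|z_1|^2+|z_2|^2:\ w=z_1+Gz_2\}.
$$

\begin{lem}\label{squeezed}
For $|w|_*\le2r$ and $0\le s\le t$, the following hold.

{\rm(i)} $|F(s,0)w|\le(1+\eps)\omega|w|_*$ and $|\Phi_{s,0}w-F(s,0)w|\le\eps R$.

{\rm(ii)} $\|\one_{|z-\Phi_{s,0}w|>2\eps R}\,\cB U(s,0)\ffi^{w,G}\|\le C'e^{-4X}$.

{\rm(iii)} If $|w|_*\le(1-4\eps)r$, then $\|(U-U_n)(s,0)\ffi^{w,G}\|\le C'e^{-4X}$.
\end{lem}

\begin{proof}
Write $F(s,0)w=F(s,0)z_1+F(s,s_0)z_2$, with the minimizing $z_1,z_2$. We have
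\begin{equation}\label{minor}
\|F(s,s_0)\|\le\eps\omega\qquad(0\le s\le t).
\end{equation}
For $s\ge s_0$ this holds if $\theta(s_0)\ge N^2/\eps$. For $s<s_0$ it holds if $t_1$ is large. This proves the first inequality in (i).

Note that $|w|\le C'r$, and $r\le NR/\theta(t)$ is as small as we like when $t_1$ is large. On $[0,s_0]$ we therefore have $|\Phi_{s,0}w-F(s,0)w|\le C'r^2$. Moreover $G(s)=D\Phi_{s,0}(w)G$ satisfies $\|G(s)\|\le C'$ and $\|G(s_0)\|\le2$. The point $w_0=\Phi_{s_0,0}w$ satisfies $|w_0|\le5N\theta(s_0)r$. Regarded as a jump at time $s_0$, it has $[w_0]_t\le5N^2R$. For small $R$, Lemma \ref{class} applies. It gives, for $s\ge s_0$,
$$
|\Phi_{s,0}w-F(s,0)w|\le CR^2+C'\theta(t)r^2\le\eps R .
$$
This proves (i). In case (iii), it follows that $|\Phi_{s,0}w|\le(1-2\eps)R$.

For $s\le s_0$, (ii) and (iii) follow from Lemma \ref{short}. That lemma also shows that $U(s_0,0)\ffi^{w,G}$ satisfies \eqref{subg} about $w_0$. Since $\|G(s_0)\|\le2$, the constants $C_1,c_1$ do not depend on $s_0$; only $y_0$ does.

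For $s>s_0$, apply Lemma \ref{conc} on $[s_0,s]$ to the orbit of $w_0$, with $\rho=\eps R$ and $R'=(1-\eps)R$. By Lemma \ref{class} we may take
$$
\mu_j=\frac{2N\theta(k^+)}{\eps R\,\theta(j)},\qquad\Lambda_k=\frac{C\theta(k^+)}{\eps R\,\theta(s_0)} .
$$
Because $\gamma_0$ does not depend on $s_0$, $\eps$ or $R$, we can choose $s_0$ so large that
$$
\frac{\gamma_0}{\hbar\Lambda_k^2}\ge c\,\eps^2\theta(s_0)^2\,X\,\frac{\theta(t)^2}{\theta(k^+)^2}\ge4X\,\frac{\theta(t)^2}{\theta(k^+)^2}.
$$
As in \eqref{geom}, $E\le C'e^{-4X}$. This proves (ii) and (iii).
\end{proof}

\noindent{\bf Upper bound.}\quad Split the integral for $u_0$ at $|w|_*=(1-4\eps)r$. By \eqref{f} and (iii),
$$
\|(U-U_n)(s,0)u_0\|\le2\|\one_{|w|_*>(1-4\eps)r}f\|+C'e^{-4X}\|f\|_{L^1(d\nu)}\le C'e^{-(1-9\eps)X}.
$$

\noindent{\bf Lower bound.}\quad Choose $s\le t$ and a unit vector $e$ with $|F(s,0)e|=\omega$. Let $D$ be the ball of radius $\eps r$ about $(1+6\eps)re$. By equivalence of norms on polynomials of degree at most $J$, and since $r^2/\hbar\ge2$,
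$$
\sup_{w\in D}|\Pi(w/\sqrt\hbar)|\ge c'\sup_{|w|\le r}|\Pi(w/\sqrt\hbar)|\ge c'' .
$$
Since $|w|_*\le|w|$, some $w\in D$ has $|f(w)|\ge c''e^{-(1+7\eps)^2X}$.

By (i), $|\Phi_{s,0}w|\ge(1+4\eps)R$. So (ii) and \eqref{ball} give $\|PU(s,0)\ffi^{w,G}\|\le C'e^{-4X}$. By unitarity,
$$
|f(w)|=|\langle U(s,0)\ffi^{w,G},U(s,0)u_0\rangle|\le C'e^{-4X}+\|(1-P)U(s,0)u_0\| .
$$
If $X$ is at least a large constant $X_0$, we conclude that
$$
\|(1-P)U(s,0)u_0\|\ge\tfrac12c''e^{-(1+7\eps)^2X}.
$$
This bounds from below the error of every approximation of the form \eqref{app}.

\medskip\noindent{\bf Localization in position.}\quad Let $\omega_A=\max_{s\le t}\|A(s)\|$. The position component of $F(s,0)z$ is $\operatorname{Re}(\overline{A(s)}\beta(z))$. This map has norm $\|A(s)\|$, because $AA^*$ is real. Since $\ddot A=-V^{(2)}(a)A$, there is a constant $K$ with $\omega\le K\omega_A$ for all $t\ge1$. Use Lemma \ref{squeezed} with $R=Kb$, and put $r_b=b/\omega_A\le r$ and $X_b=r_b^2/(2\hbar)\le X$.

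Let $|w|_*\le2r_b$. By \eqref{minor}, the position of $F(s,0)w$ has length at most $(1+C\eps)\omega_A|w|_*$. By (i), (ii) and the Gaussian decay of each $\ffi^z$, the function $U(s,0)\ffi^{w,G}$ is supported within $C\eps b$ of that position, up to an error $C'e^{-4X_b}$. The two arguments above now apply with $r_b$, $X_b$ and $\one_{|x|\le b}$ in place of $r$, $X$ and $P$.

\medskip\noindent{\bf Small values of $X$.}\quad In both statements, the upper bound is trivial when $X<1$. Suppose $X<X_0$. For small $\hbar$, the continuous nonincreasing function $X$ takes the value $X_0$ at some time in $[t_1,t]$. The lower bound at that time gives the lower bound at time $t$. \qed

\section{Proof of Theorem 1.4}

We build an orbit along which the linearized flow expands and contracts several times in quick succession. At each maximum a quadratic force displaces the packet, and the next expansion amplifies the displacement. In this section the coordinates on $\R^2$ are $(x,y)$, and the momentum operators are $(p,p_y)$.

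\medskip\noindent{\bf The potential.}\quad
Fix $0<\alpha<\min(1/10,\eps/6)$ and an integer $\kappa$ with $2^\kappa\alpha\ge4$. Choose $\lambda>0$ so that $(\frac16+\alpha)(1+2\kappa\lambda)\le\frac{1+\eps}6$.

Let $\tau(y)\ge0$ vanish outside a sequence of blocks. The $i$-th block begins at $\lambda^{-1}\log L_i$. It consists of $\kappa$ adjacent tents, each with slopes $\pm1$ and height $\log L_i$. We take $L_i\to\infty$ so fast that the blocks are disjoint and $L_{i-1}\le\log L_i$. Let $\log f$ be the convolution of $\tau$ with a Gaussian so narrow that $|\log f-\tau|\le1/4$. Put
$$
K=f^{-4}-f''/f,\qquad V(x,y)=K(y)(1-\cos x)-\tfrac13\sin^3x .
$$
In any horizontal strip, the derivatives of $\log f$ are bounded and its real part is bounded below. So $V$ is bounded and analytic in a strip.

The curve $a(t)=(0,t)$ is an orbit. With $\vartheta(t)=\int_0^tf^{-2}$, the function $fe^{i\vartheta}$ solves $\xi''+K\xi=0$. We may thus take
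$$
A(t)=\operatorname{diag}\big(f(t)e^{i\vartheta(t)},\,1+it\big),\qquad B=-i\dot A .
$$
In the $i$-th block, $f\le e^{1/4}L_i\le e^{1/4}e^{\lambda t}$. Hence \eqref{onetime} holds.

Consider the block with $L=L_i$, and define $\hbar$ by $L=\hbar^{-1/6-\alpha}$. Let $v_0<\dots<v_\kappa$ be the endpoints of its tents, and let $t_j\in(v_{j-1},v_j)$ be their tops. Then $v_\kappa\le\frac{1+\eps}{6\lambda}|\log\hbar|$.

Suppose the conclusion of the theorem fails for a small $b$, to be fixed below. All derivatives of $V$ are bounded, so by Gronwall's inequality each moment of $\Psi(t)$ is bounded by a power of $1/\hbar$ on $[0,v_\kappa]$. By the Cauchy--Schwarz inequality, the regions where $|x|$, $|y-t|$, $|p|$ or $|p_y-1|$ exceeds $b$ then contribute $O(\hbar^\infty)$ to each expression below.

\medskip\noindent{\bf An equation for a mean value.}\quad
Put $Y(t)^2=\|x\Psi(t)\|^2+\|p\Psi(t)\|^2$. The Heisenberg equations and the bound $|\partial_xV|\le C|x|$ show that $Y$ changes by at most a bounded factor on unit intervals. They also give $x(t+s)=x(t)+sp(t)+O(s^2Y(t))$, as operators applied to $\Psi(0)$. Integrating the square over a short interval, we get
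\begin{equation}\label{obs}
Y(t)^2\le C\int_t^{t+1}\|x\Psi(s)\|^2\,ds .
\end{equation}
The quantity $\|(H-\frac12)\Psi\|=O(\sqrt\hbar)$ is conserved, and $|V|\le Cx^2$. Since $p_y^2-1=2(H-\frac12)-p^2-2V$, it follows that
\begin{equation}\label{clock}
\|(p_y-1)\Psi\|\le C(\sqrt\hbar+bY).
\end{equation}

For $1\le j<\kappa$, let $\xi=f\sin(\vartheta(t_{j+1})-\vartheta)$ and $w=|\xi|+|\xi'|$. Then $\xi''+K\xi=0$ and $c/f\le w\le Cf$. The function $w$ changes by at most a bounded factor on unit intervals. Cut $\xi$ off smoothly outside $[-1,v_\kappa+1]$, and put $Q=\xi(y)p-\xi'(y)x$. Computing the commutator with $H$ gives
$$
\frac{d}{dt}\langle Q\rangle=\big\langle\xi(y)(K(y)x-\partial_xV)\big\rangle+\operatorname{Re}\big\langle(\xi'(y)p-\xi''(y)x)\Psi,(p_y-1)\Psi\big\rangle+O(\hbar^\infty).
$$
Here $Kx-\partial_xV=x^2+O(|x|^3)$. Using \eqref{clock}, we obtain
\begin{equation}\label{mean}
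\frac{d}{dt}\langle Q\rangle=\xi(t)\|x\Psi\|^2+O\big(w(t)(bY^2+\hbar/b)\big),
\end{equation}
with a constant independent of $b$.

\medskip\noindent{\bf A recursion.}\quad
Let $E_j=\int_0^{v_j}f\,(Y^2+\hbar)\,dt$, and consider $I=[v_{j-1},t_{j+1}]$. Each half of a tent increases $\vartheta$ by at most $e^{1/2}/2$. So $\vartheta(t_{j+1})-\vartheta$ lies in $[0,5/2]$ on $I$, and $\xi\ge0$ there. For $t\le t_{j+1}-1$ this angle is at least $cf(t)^{-2}$, which gives $\xi\ge c/f$ and hence $w\le C\xi$. On $[v_{j-1},v_j]$ the angle is at least $c$, so $w\ge cf$.

By \eqref{obs}, $\int_IwY^2\le C\int_I\xi\|x\Psi\|^2$; here the last unit interval is compared with its neighbor. Now fix $b$ so small that the term $bwY^2$ in \eqref{mean} is absorbed. Then
$$
\langle Q\rangle(t_{j+1})-\langle Q\rangle(v_{j-1})\ge c(E_j-E_{j-1})-C\hbar L .
$$
By parity $\langle Q\rangle(0)=0$, so \eqref{mean} also gives $|\langle Q\rangle(v_{j-1})|\le CE_{j-1}$. Next, $w(t_{j+1})=1/f(t_{j+1})$, so $|\langle Q\rangle(t_{j+1})|\le CY(t_{j+1})/L+O(\hbar^\infty)$. Finally $E_{j+1}\ge cLY(t_{j+1})^2$. Together these give
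\begin{equation}\label{rec}
E_{j+1}\ge cL^3\big(E_j-CE_{j-1}-C\hbar L\big)_+^2 .
\end{equation}

\medskip\noindent{\bf The first two terms.}\quad
The third derivatives of $V$ are bounded, so Duhamel's formula gives the usual estimate
$$
\big\|\Psi(t)-e^{iS(t)/\hbar}\ffi_0(A(t),B(t),\hbar,a(t),\eta(t),\cdot)\big\|\le C\sqrt\hbar\int_0^t\|A(s)\|^3ds .
$$
For $t\le v_0$ we have $\|A\|+\|B\|\le C|\log\hbar|$. Since $x$ and $p$ are effectively bounded by $b$, we get $Y\le C\sqrt\hbar\,|\log\hbar|^4$. Hence $E_0\le C\hbar|\log\hbar|^{10}$.

On the first ascent, the right side of the estimate tends to $0$ as long as $f\le\hbar^{-1/6+\alpha/2}$. There $Y\ge cf\sqrt\hbar$. Hence $E_1\ge c\hbar^{1/2+3\alpha/2}$.

Thus $E_0+\hbar L=o(E_1)$ and $L^3E_1\ge c\hbar^{-3\alpha/2}$. By \eqref{rec} and induction, $E_j=o(E_{j+1})$ and $L^3E_{j+1}\ge c(L^3E_j)^2$ for $1\le j<\kappa$. Therefore
$$
L^3E_\kappa\ge c\,\hbar^{-3\alpha2^{\kappa-2}}\ge c\,\hbar^{-3}.
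$$
But $Y\le C$ gives $L^3E_\kappa\le CL^4\le C\hbar^{-2}$. This is a contradiction for large $i$. \qed

\begin{thebibliography}{99}

\bibitem{BGP} D. Bambusi, S. Graffi and T. Paul, Long time semiclassical approximation of quantum flows: a proof of the Ehrenfest time, \emph{Asymptot. Anal.} {\bf21} (1999), 149--160.

\bibitem{BR} A. Bouzouina and D. Robert, Uniform semiclassical estimates for the propagation of quantum observables, \emph{Duke Math. J.} {\bf111} (2002), 223--252.

\bibitem{CR} M. Combescure and D. Robert, Semiclassical spreading of quantum wave packets and applications near unstable fixed points of the classical flow, \emph{Asymptot. Anal.} {\bf14} (1997), 377--404.

\bibitem{CNR} E. Cordero, F. Nicola and L. Rodino, Wave packet analysis of Schr\"odinger equations in analytic function spaces, arXiv:1310.5904.

\bibitem{CH} J. Cotler and F. Hern\'andez, Quantum chaos and quantum optimal transport, arXiv:2608.27350.

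\bibitem{Dau} I. Daubechies, Time-frequency localization operators: a geometric phase space approach, \emph{IEEE Trans. Inform. Theory} {\bf34} (1988), 605--612.

\bibitem{DR} S. De Bi\`evre and D. Robert, Semiclassical propagation on $|\log\hbar|$ time scales, \emph{Int. Math. Res. Not.} (2003), 667--696.

\bibitem{Hag} G. A. Hagedorn, Raising and lowering operators for semiclassical wave packets, \emph{Ann. Physics} {\bf269} (1998), 77--104.

\bibitem{HJ1} G. A. Hagedorn and A. Joye, Semiclassical dynamics with exponentially small error estimates, \emph{Comm. Math. Phys.} {\bf207} (1999), 439--465; arXiv:math-ph/9812025.

\bibitem{HJ2} G. A. Hagedorn and A. Joye, Exponentially accurate semiclassical dynamics: propagation, localization, Ehrenfest times, scattering, and more general states, \emph{Ann. Henri Poincar\'e} {\bf1} (2000), 837--883; arXiv:math-ph/9911036.

\bibitem{LL} C. Lasser and C. Lubich, Computing quantum dynamics in the semiclassical regime, \emph{Acta Numer.} {\bf29} (2020), 229--401.

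\bibitem{Mar} A. Martinez, \emph{An Introduction to Semiclassical and Microlocal Analysis}, Springer, 2002.

\bibitem{Per} O. Perron, Die Stabilit\"atsfrage bei Differentialgleichungen, \emph{Math. Z.} {\bf32} (1930), 703--728.

\bibitem{Rob} D. Robert, Propagation of coherent states in quantum mechanics and applications, \emph{S\'emin. Congr.} {\bf15} (2007), 181--252.

\bibitem{SVT} R. Schubert, R. O. Vallejos and F. Toscano, How do wave packets spread? Time evolution on Ehrenfest time scales, arXiv:1112.4056.

\bibitem{SB} P. G. Silvestrov and C. W. J. Beenakker, Ehrenfest times for classically chaotic systems, arXiv:nlin/0111042.

\bibitem{Tab} R. Taboada, Long-time propagation of coherent states in a normally hyperbolic setting, arXiv:2602.22834.

\end{thebibliography}

\end{document}
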